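# Uniqueness of the limit cycle in the forced Kuramoto model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the periodically forced Kuramoto model with Lorentzian frequencies. Childs and Strogatz located the local bifurcations of its two-dimensional reduction and completed the stability diagram numerically at one coupling strength. That analysis does not exclude further limit cycles. We prove that, for all parameter values, there is at most one periodic orbit, and that it is hyperbolic and attracting. It can exist only if the forcing $F$, detuning $\Omega$ and coupling $K$ satisfy $K>2$ and $F<|\Omega|\sqrt{1-16/K^4}$, and the constant is sharp. Consequently, for every coupling and almost every drive, the phase portrait is one of five. For these parameters the order parameter of the infinite population approaches a fixed point or the unique cycle from every initial density.

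**A population of coupled oscillators can follow an external drive or keep a rhythm of its own. Local bifurcation theory shows where such a rhythm is born, but it cannot count rhythms, because a stable and an unstable cycle may appear together far from any fixed point. We show that this never happens in the forced Kuramoto model with Lorentzian frequencies. The proof compares the half of a cycle on which coherence grows with the half on which it decays.**

## 1. Introduction

Sakaguchi [1988] added a periodic drive to Kuramoto's model of synchronization. In a frame rotating with the drive, the equations are

$$\dot\theta_i=\omega_i+\frac KN\sum_{l=1}^N\sin(\theta_l-\theta_i)-F\sin\theta_i. \tag{1}$$

He observed two regimes: forced entrainment, in which the population follows the drive, and mutual entrainment, in which part of it does not. Antonsen et al. [2008] studied the transitions between them by linear analysis and simulation.

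Ott and Antonsen [2008] then found an invariant family of states for $N\to\infty$. Suppose the frequencies have a Lorentzian density $g$ of unit width centered at $-\Omega$. On this family the order parameter $z=\langle e^{i\theta}\rangle$ obeys

$$\dot z=\tfrac12\left[(Kz+F)-(K\bar z+F)z^2\right]-(1+i\Omega)z,\qquad |z|\le1. \tag{2}$$

Childs and Strogatz [2008] calculated the saddle-node, Hopf and Takens-Bogdanov bifurcations of (2). Together with a numerical homoclinic curve at $K=5$, these gave five phase portraits, resembling those of the forced van der Pol oscillator [Holmes and Rand 1978]. Later, Wright et al. [2020] determined numerically when the cycle winds around the origin, and Costa et al. [2024] added higher-order interactions. To our knowledge, no earlier work bounds the number of cycles of (2).

This paper supplies the optimal bound, for all parameters. Section 2 connects (2) to arbitrary initial densities. Section 3 states and proves the results. Section 4 discusses their meaning and limits.

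## 2. Derivation of the reduced equations

Ott and Antonsen [2009] used contraction at complex frequencies to show that their reduction captures the long-time order parameter under regularity assumptions; see also Dietert and Fernandez [2018]. We use a form of their argument that needs only integrability.

Let the initial probability density $f_0(\theta,\omega)$ have frequency marginal $g$. Let $z(t)$ be the order parameter of the resulting continuum solution, and put $H=Kz+F$. Along characteristics, $w=e^{i\theta}$ satisfies

$$\dot w=i\omega w+\tfrac12(H-\bar Hw^2).$$

For $|w_0|\le1$ and $\operatorname{Im}\omega\ge0$, the solution $w(t;\omega,w_0)$ stays in the closed unit disk and is analytic in $\omega$. If $\operatorname{Im}\omega>0$, it enters the open disk at once. For two such solutions, the quantity

$$\frac{|w_1-w_2|^2}{(1-|w_1|^2)(1-|w_2|^2)}$$

has logarithmic derivative at most $-2\operatorname{Im}\omega$.

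Thus $w(t;\omega,w_0)-w(t;\omega,0)$ is bounded, analytic, and tends to zero pointwise in the upper half-plane. Its integral against every Poisson kernel therefore tends to zero. Since these kernels span a dense subspace of $L^1(\mathbb R)$, so does its integral against every integrable function.

Apply this to $f_0(\theta,\cdot)$ with $w_0=e^{i\theta}$, and integrate over $\theta$ by dominated convergence. We obtain

$$z(t)-\zeta(t)\to0,\qquad \zeta(t)=\int w(t;\omega,0)g(\omega)\,d\omega=w(t;-\Omega+i,0). \tag{3}$$

Hence $\zeta$ satisfies (2) up to an error that vanishes as $t\to\infty$.

## 3. Analysis of the reduced equations

### 3.1 Stability diagram and phase portraits

We state the results first. Throughout, $K,F,\Omega>0$; complex conjugation handles $\Omega<0$.

**Theorem 1.** *Equation (2) has at most one periodic orbit. If it exists, it is hyperbolic and attracting, and it encloses exactly one fixed point, a hyperbolic unstable focus. Its existence requires $K>2$ and*

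$$F^2<\Big(1-\frac4{K^2}\Big)\Big(\Omega^2+\frac{K^2(K-2)^2}{4(K+2)^2}\Big),\qquad F^2<\Big(1-\frac{16}{K^4}\Big)\Omega^2. \tag{4}$$

*For each $K>2$, the constant $1-16/K^4$ is optimal.*

The first boundary in (4) contains the Hopf curve of Childs and Strogatz. The second is the ray through their Takens-Bogdanov point.

**Theorem 2.** *For every $K$ and almost every $(\Omega,F)$, all fixed points are hyperbolic and there is no homoclinic orbit. Whenever this holds, the phase portrait is one of the following.*

| Region | Fixed points | Limit cycle | Unstable branches of the saddle |
|---|---|---|---|
| A | sink | none | |
| B | two sinks, saddle | none | one to each sink |
| C | source, saddle, sink | one | one to the cycle, one to the sink |
| D | source, saddle, sink | none | both to the sink |
| E | source | one | |

*At these parameters, for every initial density with frequency marginal $g$, the continuum order parameter converges to a fixed point or to the limit cycle.*

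### 3.2 Coordinates and fixed points

Hyperbolic geometry is natural for Kuramoto systems [Chen et al. 2017]. Write $z=\rho e^{i\phi}$ and $k=K/2$, and define the *level* of $z$ to be $Z=(1+\rho^2)/(1-\rho^2)$. Set

$$s=\sqrt{Z^2-1},\qquad u=\frac{Z-1}{Z+1},\qquad \xi=\frac{s^2}{Z^2},\qquad v=Z-k,\qquad n=ku,$$

$$a=n-v=\frac{Z(K-1-Z)}{Z+1},\qquad b=\frac{s^2a}{Z}=(k-1)^2-v^2.$$

Primes denote $d/dZ$, and a subscript $k$ denotes the value at $Z=k$. Equation (2) becomes

$$\dot Z=b+Fs\cos\phi,\qquad \dot\phi=-\Omega-\frac{FZ}{s}\sin\phi. \tag{5}$$

The flow enters the disk across $\rho=1$. The area element $dZ\,d\phi$ is smooth on the open disk, and the divergence with respect to it is $-2v$. Dulac's criterion therefore excludes periodic orbits for $K\le2$.

Fixed points correspond one-to-one to roots of $G(Z)=F^2$, where

$$G=\xi(\Omega^2+a^2),\qquad G'=\frac2{Z^3}\left[\Omega^2-Z^2(n^2-v^2)\right]. \tag{6}$$

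Their eigenvalues are $-v\pm\sqrt{n^2-\Omega^2/Z^2}$, with product $ZG'/2$. So a fixed point at level $Z_0$ is a focus exactly when $\Omega>Zn$ there. Since $Zn$ increases, $G'>0$ on $(1,Z_0]$ in that case. Only the fixed point of lowest level can be a focus.

From now until Section 3.9, assume $K>2$. The Takens-Bogdanov point has $\Omega_{TB}=ka_k=k^2u_k$, and the first inequality in (4) reads $F^2<G(k)$.

### 3.3 Geometry of a periodic orbit

Let $\gamma$ be a periodic orbit. We begin with an argument familiar from quadratic systems [Coppel 1966].

The cubic part of (2) is radial, so the normal component of the field along any straight line is a polynomial of degree at most two. Suppose $\gamma$ encloses two fixed points, or one with a real eigenvector. Take the line through the two points, or along the eigenvector. It meets $\gamma$, so it is not invariant. Both zeros of the normal component are accounted for, so that component has the same sign on the two outer rays. But $\gamma$ must cross these rays in opposite directions.

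Thus $\gamma$ encloses exactly one fixed point, a focus. Call its level $Z_0$.

Next consider the circles of constant $Z$. If $F^2s^2\le b^2$, all nonconstant trajectories meeting the circle cross it in the same direction. (At a tangency, $\ddot Z=0$ and $\dddot Z=b\dot\phi^2$.) So on every circle met by $\gamma$ we can define

$$j=\sqrt{F^2s^2-b^2}>0,\qquad \varpi=\frac{Zj}{s^2},\qquad \Delta=\Omega-\varpi.$$

Then $F^2=\xi(\varpi^2+a^2)$, so $\Delta$ has the sign of $G-F^2$.

Such a circle has two *contacts*, where $\dot Z=0$. The lower one is at $\phi_0\in(-\pi,0)$, where $Fse^{i\phi_0}=-b-ij$, and has $\ddot Z=-j\Delta$. It is a fixed point exactly when $\Delta=0$. The upper one is at $-\phi_0$ and has $\ddot Z=j(\Omega+\varpi)>0$.

All critical points of $Z$ along $\gamma$ are therefore nondegenerate, including a possible passage through the origin. A periodic orbit crosses a transversal arc at most once. Hence $\gamma$ consists of one rising and one falling branch between levels $Z_{\min}$ and $Z_{\max}$. We label these branches $+$ and $-$.

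The maximum is a lower contact with $\Delta>0$. By continuity, the lower contact lies inside $\gamma$ at every intermediate level. It follows that

$$G<F^2\ \text{ on }(1,Z_0),\qquad G>F^2\ \text{ on }(Z_0,Z_{\max}]. \tag{7}$$

Indeed, another root in $(Z_0,Z_{\max})$ would be a second enclosed fixed point. This is also true for a root at or below $Z_{\min}$, since $\gamma$ then encloses the whole disk $Z<Z_{\min}$.

On each circle introduce the coordinate

$$R=\beta+\cot\frac{\phi-\phi_0}{2},\qquad \beta=\frac bj=\frac a\varpi.$$

It has a pole at the lower contact and a zero at the upper one. With $B=1+\beta^2$ and $Q=1+(R-\beta)^2$, we have

$$\dot Z=\frac{2jR}{Q},\qquad \dot\phi=-\Delta+\frac{2(aR-\varpi B)}{Q},\qquad j\phi_0'=2v+a,\qquad j\beta'=-B(2v+a). \tag{8}$$

In particular $R_+>0>R_-$.

### 3.4 The Takens-Bogdanov ray

Suppose $Z_0<k$. Let $\Theta(Z)$ be the angular length of the part of the level circle inside $\gamma$. The divergence theorem gives $\int v\,\Theta\,dZ=0$. By (8), at intermediate levels above $Z_0$,

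$$\Theta'=-\Delta\Big(\frac1{\dot Z_+}-\frac1{\dot Z_-}\Big)-\frac{\varpi B}{j}\Big(\frac1{R_+}-\frac1{R_-}\Big)<0.$$

If $Z_0<Z_{\min}$, then $\Theta=2\pi$ between these two levels. So $\Theta$ is nonincreasing above $Z_0$.

Put $Z_1=2k-Z_0$. The integral of $v\Theta$ is nonpositive over $[Z_0,Z_1]$ and negative over $[1,Z_0]$. Hence $Z_{\max}>Z_1$, and (7) gives $F^2<G(k)$ and $F^2<G(Z_1)$.

Now $s^2G=\Omega^2(Z^2-2+Z^{-2})+b^2$, and $b(Z_1)=b(Z_0)$. Subtracting the values at $Z_1$ and $Z_0$ yields

$$F^2<\Omega^2\Big(1-\frac1{Z_0^2Z_1^2}\Big)<\Omega^2(1-k^{-4}).$$

This proves (4) when $Z_0<k$. Section 3.8 excludes $Z_0\ge k$.

### 3.5 The Floquet multiplier

Substituting (8) into $R'=\beta'-\frac Q2(\dot\phi/\dot Z-\phi_0')$ gives

$$4jR'=p(R)+\frac CR,\qquad C=B^2(\Omega+\varpi)>0, \tag{9}$$

where

$$p(R)=\Delta R^3+4\mu R^2+(2\Omega B+4\beta^2\Delta-8\beta v)R-4B(n+\beta\Omega),$$

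$$\mu=v-\beta\Delta=n-\beta\Omega.$$

Write $R_\pm=M\pm S$, so that $S>|M|$. Averaging (9) over the two branches gives

$$4jM'=(3\Delta M+4\mu)S^2+p(M)-\frac{CM}{S^2-M^2}. \tag{10}$$

Linearizing (9) along the two branches gives the nontrivial Floquet multiplier $\Lambda$:

$$\log\Lambda=\int_{Z_{\min}}^{Z_{\max}}\frac Sj\left[3\Delta M+4\mu+\frac{CM}{(S^2-M^2)^2}\right]dZ. \tag{11}$$

The turning points contribute nothing to this improper integral. To see this, take a short arc through one of them, with endpoints 1 and 2 on the same level. In the coordinate $R$, its passage map has derivative of modulus

$$\frac{Q_2}{Q_1}\left|\frac{\dot Z_1}{\dot Z_2}\right|\exp\Big(-2\int v\,dt\Big).$$

Each factor tends to 1 as the arc shrinks. This includes a passage through the origin, where $Q_1,Q_2\to2$.

We will compare $M$ with the inflection point of $p$. Where $\Delta\ne0$, define

$$R_*=-\frac{4\mu}{3\Delta}=\frac43\Big(\beta-\frac v\Delta\Big),\qquad \Sigma=p(R_*)-4jR_*'.$$

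Up to a factor, $\Sigma$ is the classical invariant of the Abel equation $4jR'=p(R)$ [Liouville 1887]. Equation (10) gives three rules.

1. At an intermediate level where $M=R_*<0$ and $\Sigma>0$, we have $(M-R_*)'>0$.
2. At a turning point that is a lower contact, $M=R_*$, and $(M-R_*)'$ has the sign of $\Sigma$.
3. At a turning point that is an upper contact, $M=0$, and $M'$ has the sign of $p(0)$.

The first is immediate. For the others, let $Z_t$ be the turning level, and parametrize the orbit analytically by $\pm\sqrt{|Z-Z_t|}$. In this parameter $R$ has a simple pole at a lower contact and a simple zero at an upper one. Its even part $M$ is therefore analytic in $Z$.

At a lower contact, $S^2\sim c/|Z-Z_t|$ with $c>0$, and $\Delta$ has the opposite sign to $Z-Z_t$. So (10) forces $M=R_*$ and $(4j+3c|\Delta|)(M-R_*)'=\Sigma$. At an upper contact, $S^2\sim c(Z-Z_t)$, and (10) gives $(4j+C/c)M'=p(0)$.

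We also need the sign of $\mu$. If $a\le0$, then $\mu>0$. If $a>0$, then $\mu$ has the sign of

$$F^2-\xi a^2(1+\Omega^2/n^2). \tag{12}$$

This expression increases strictly on $[k,K-1]$, because $(\xi a^2)'=-2a(2v+a)/Z$.

### 3.6 Sign of the invariant

**Lemma.** *Suppose $F^2\le G(k)$ and $F^2\le(1-k^{-4})\Omega^2$. At any level with $j>0$:*

*(a) If $v<0$ and $\Delta<0$, then $\mu<0$ and $\Sigma>0$.*

*(b) If $v,\Delta,\mu>0$ and $a\ge0$, then $\Sigma>0$.*

*(c) If $a<0$ and $F^2\le G(K-1)$, then $\Sigma>\frac43|\beta|(1+\frac59\beta^2)\Delta>0$.*

*Proof.* Put

$$\epsilon=\Delta/\varpi,\qquad m=\varpi^{-2},\qquad \sigma=a\epsilon/v,\qquad \tau=\xi/\xi_k.$$

Then $\mu=v(1-\sigma)$, $B=1+ma^2$ and $\tau-1=v(Z+k)/(Z^2s_k^2)$. Using (8) and $j\varpi'=n^2-v^2-\varpi^2/Z^2$, we find

$$\tfrac34p(R_*)=-B\Big(5v+4a+a\epsilon+\frac{2v}\epsilon\Big)+\frac{mv^3}{\epsilon^2}(\sigma-1)\Big[4\sigma(\sigma-2)-\tfrac{32}9(\sigma-1)^2\Big],$$

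$$-3jR_*'=4B(2v+a)+\frac{4s^2}{Z\epsilon}+\frac{4v}{\epsilon^2}\Big[m(n^2-v^2)-\frac1{Z^2}\Big].$$

Adding these, the quantity $\Pi=3\epsilon^2\Sigma/(4v)$ becomes

$$\Pi=\epsilon^2(3-\sigma)+2L\epsilon+\frac4{Z^2}\Big(\frac{2\epsilon}{\tau-1}-1\Big)+mP, \tag{13}$$

where

$$L=\frac{Z+3k+2/Z}{Z+k},\qquad P=4n^2-2nv\sigma-\frac{v^2}9(1-\sigma)(4+10\sigma-5\sigma^2).$$

We have $L\ge1+Z^{-2}$ always, and $L\ge2+Z^{-2}$ for $Z\le k$. We also use the identity

$$a_k^2-\tau a^2=(\tau-1)Z^2\Gamma,\qquad \Gamma=n^2-\frac{2k^2v(s^2-2u_k)}{(Z+k)(Z+1)^2}. \tag{14}$$

With it, the hypothesis $F^2\le G(k)$ reads

$$\epsilon(2+\epsilon)\ge(\tau-1)(1-mZ^2\Gamma). \tag{15}$$

**Common estimates for (b) and (c).** In (c), $F^2\le G(K-1)<\xi\Omega^2$, so $ma^2\le\epsilon(2+\epsilon)$. Thus in both parts $v>0$, $\epsilon>0$, $\tau>1$ and $\sigma<1$. From (13) and (15),

$$\Pi\ge\epsilon^2(3-\sigma)+2\epsilon+m\tilde P,\qquad \tilde P=\begin{cases}P,&2\epsilon\ge\tau-1,\\ P-4\Gamma,&2\epsilon<\tau-1.\end{cases} \tag{16}$$

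In the second case we used $\epsilon^2/(\tau-1)<\epsilon/2$. Since $s^2\ge s_k^2\ge4u_k$, (14) also gives

$$4(n^2-\Gamma)\ge\frac{4knv}{2k+v}. \tag{17}$$

**Part (b).** Here $v\le n<k$ and $0\le\sigma<1$. In the first case of (16), $P\ge4n^2-2n^2-n^2>0$. In the second case,

$$\sigma<\frac{a(\tau-1)}{2v}\le\frac{a}{Zs_k^2}\le\frac{u_k}{s_k^2}<\frac14.$$

Therefore

$$P\ge4n^2-2av\sigma-\tfrac19v^2(4+24\sigma)\ge4n^2-\tfrac{10}9nv.$$

The right side of (17) is at least $\frac43nv$, so again $\tilde P>0$. Hence $\Pi>0$.

**Part (c).** Here $\sigma<0$ and $v=n+|a|$, so $P\ge4n^2-\frac49v^2+\frac59v^2|\sigma|^3$. Since $k,v\ge n$, the right side of (17) is at least $\frac43n^2$. In both cases,

$$\tilde P\ge\tfrac43n^2-\tfrac49(n+|a|)^2+\tfrac59v^2|\sigma|^3\ge-a^2+\tfrac59v^2|\sigma|^3.$$

Inserting this and $ma^2\le\epsilon(2+\epsilon)$ into (16) gives $\Pi>|\sigma|\epsilon^2(1+\frac59\beta^2)$, which is (c).

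**Part (a).** Put $\delta=-\epsilon\in(0,1)$, $\lambda=1-\delta=\Omega/\varpi$ and $\nu=mZ^2n^2$.

*Step 1.* From $G<F^2\le(1-k^{-4})\Omega^2$ we get $\Omega^2>k^4s^2a^2/(k^4-Z^2)$. Thus

$$\frac{\Omega^2}{Z^2na}>\frac{k^3(Z+1)(K-1-Z)}{Z(k^4-Z^2)}>1, \tag{18}$$

because the numerator exceeds the denominator by $(k-Z)(k^3Z+2k^3-Z^2-kZ-k^2)>0$. Since $a>n$, it follows that $\nu<\lambda^2<1$.

*Step 2.* We claim that

$$\delta\le\frac{1-\tau}{1+\tau}(1-\nu). \tag{19}$$

The two hypotheses of the lemma say that

$$\tau(\varpi^2+a^2)\le\Omega^2+a_k^2+\eta(\Omega^2-\Omega_{TB}^2)$$

for $\eta=0$ and $\eta=k^{-2}$, and hence for all $\eta$ in between. By (14), this is equivalent to

$$\tau(\varpi^2-Z^2n^2)\le(1+\eta)(\Omega^2-Z^2n^2)+(1-\tau)Z^2(n^2-\Gamma)-\eta(\Omega_{TB}^2-Z^2n^2). \tag{20}$$

Let $\chi=s^2/(2u_k)$. If $\chi\ge1$, then $n^2\le\Gamma$, and we take $\eta=0$.

If $\chi<1$, choose $\eta>0$ so that the last two terms of (20) cancel. Since $\xi=u(1+1/Z)^2$, we have $Zn\le\tau\Omega_{TB}$. Substituting $|v|=(1-\tau)Z^2s_k^2/(Z+k)$ in (14) then gives

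$$\eta\le\frac{1-\tau}{1+\tau}(1-\chi)\frac{4Z^4(k+1)^2}{k^2(Z+k)^2(Z+1)^2}.$$

This choice is admissible. Indeed $4Z\le(Z+1)^2$, $(1-\tau)Z^2\le1$ and $Z\le1+\chi$, so

$$k^2\eta\le(1-\tau)Z^2\cdot(1-\chi)Z\le1.$$

Moreover $Z^2=1+2u_k\chi$, so

$$\tau=\frac{2k^2\chi}{Z^2(k+1)^2}<\frac{2k^2}{(k+1)(3k-1)}<\frac23,$$

and

$$\frac{4\tau\eta}{(1-\tau)^2}\le\frac{4\chi(1-\chi)}{1-\tau^2}\cdot\frac{8Z^2}{(Z+k)^2(Z+1)^2}\le\frac95\cdot\frac12<1.$$

For either choice of $\eta$, therefore, $\tau/(1+\eta)\ge\lambda_*^2$, where $\lambda_*=2\tau/(1+\tau)$. Now (20) gives $\lambda^2-\nu\ge\lambda_*^2(1-\nu)$, that is,

$$1-\lambda^2\le(1-\lambda_*^2)(1-\nu).$$

In particular $\lambda\ge\lambda_*$. Dividing by $1+\lambda$ proves (19).

*Step 3.* Since $|v|<a\le(k-1)Z$, we have $a(1-\tau)/|v|\le1$. So (19) yields

$$\delta<\sigma\le\frac1{1+\tau}<1. \tag{21}$$

Thus $\mu<0$ and $P\le4n^2+2na\delta$. By (18), $mZ^2P\le4\nu+2\lambda^2\delta$. Also $\delta(3-\sigma)\le\delta(3-\delta)=2-\lambda-\lambda^2$, so

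$$Z^2[\delta(3-\sigma)-2L]\le-4-\lambda-\lambda^2.$$

Inserting these bounds into (13) and using (19),

$$Z^2\Pi\le\delta(\lambda^2-\lambda)+4\Big[\delta\frac{1+\tau}{1-\tau}-(1-\nu)\Big]<0.$$

As $v<0$, this means $\Sigma>0$. ∎

### 3.7 Cycles around an unstable focus

Let $Z_0<k$. Section 3.4 gives the hypotheses of the lemma. If $\gamma$ reaches levels with $a<0$, then (7) gives the extra hypothesis of (c).

At the levels met by $\gamma$, we have $\mu<0$ below $Z_0$ by (a), and $\mu=v-\beta\Delta<0$ on $[Z_0,k]$. By (12), $\mu$ changes sign at most once, from negative to positive.

First we show that $M<0$ on the initial interval where $\mu<0$. There $\beta\Omega>n$, so $p(0)<0$. Rule 2 or 3 gives $M<0$ just above $Z_{\min}$. At any later zero, (10) would give $4jM'=4\mu S^2+p(0)<0$. So $M$ stays negative.

Now consider the integrand of (11) in three ranges.

- **Below $Z_0$.** Here $\Delta<0$, $R_*<0$ and $\Sigma>0$. Rule 2 or 3 gives $M>R_*$ just above $Z_{\min}$, and rule 1 preserves this. Thus $3\Delta M+4\mu=3\Delta(M-R_*)<0$.
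- **Above $Z_0$, while $\mu<0$.** Here $\Delta>0$ and $M<0$, so $3\Delta M+4\mu<0$.
- **Where $\mu>0$.** Here $\Delta>0$, $R_*<0$ and $\Sigma>0$. Rule 2 gives $M<R_*$ just below $Z_{\max}$, and rule 1 preserves this as $Z$ decreases. Thus $M<0$ and $3\Delta M+4\mu<0$.

The integrand is negative in each range, so $\Lambda<1$.

If $\gamma$ passes through the origin, apply the arguments starting at $Z_{\min}$ to neighboring trajectories, whose minima are contacts. These arguments do not use periodicity. Their inequalities hold weakly in the limit, and the integrand remains strictly negative in the second range. Again $\Lambda<1$.

### 3.8 No cycles on the stable side of the Hopf bifurcation

Suppose $Z_0\ge k$. Keep $K$ and $F$ fixed, and let a subscript $H$ refer to the detuning $\Omega_H=\varpi(k)$. By (7) and the focus condition,

$$\Omega_H\ge\Omega>\Omega_{TB}.$$

So $F^2=G_H(k)\le(1-k^{-4})\Omega_H^2$. Also $G_H'>0$ on $(1,Z_0]$, and $G_H\ge G$. Hence $G_H-F^2$ has a simple zero at $k$ and has the sign of $v$ on $(1,Z_{\max}]$.

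It follows that $h=v/\Delta_H$ is smooth and positive at the levels met by $\gamma$. We use

$$r=R_{*H}=\tfrac43(\beta-h)=-\tfrac43h(1-\sigma_H)$$

as a barrier. By (12), $\mu_H>0$ for $Z>k$, so $r<0$ there. By (21) and continuity, $r<0$ for $Z\le k$. The lemma gives $\Sigma_H>0$ for $Z\ne k$, and so $\Sigma_H\ge0$ at $k$.

Put $\kappa=\Omega_H-\Omega\ge0$. Since $p$ is affine in $\Omega$, equation (10) gives, wherever $M=r$,

$$4j(M-r)'=4\kappa hS^2+\Sigma_H-\kappa\,\partial_\Omega p(r)-\frac{Cr}{S^2-r^2}. \tag{22}$$

Here

$$-\partial_\Omega p(r)=\tfrac43\Big[\beta+2h+\tfrac19(5\beta^3+6\beta^2h+16h^3)\Big]\ge\tfrac43\big(1+\tfrac59\beta^2\big)(\beta+h).$$

If $\beta+h\ge0$, then (22) is positive. Otherwise $\beta<0$, and

$$\kappa(\beta+h)\ge\Omega_H(\beta+h)=\beta\Delta_H+n+\varpi h>-|\beta|\Delta_H.$$

Part (c) of the lemma shows that (22) is positive in this case too. Thus $M-r$ can cross zero only upward.

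However, $M-r$ is positive just above $Z_{\min}$ and negative just below $Z_{\max}$. At a lower contact this follows from rule 2, using $3\Delta(r-R_*)=4\kappa h$ if $\kappa>0$, and $\Sigma>0$ if $\kappa=0$. At an upper contact it follows from $M=0>r$. For a passage through the origin, neighboring trajectories give $M\ge r$, and (22) makes this strict.

This contradiction excludes $Z_0\ge k$.

**Completion of Theorem 1.** Every periodic orbit is now hyperbolic and attracting, and encloses the same focus and no other fixed point. Two such orbits would bound an annulus without fixed points. A nonperiodic trajectory in the annulus would approach a periodic orbit in backward time, which is impossible when all periodic orbits attract.

For sharpness, Hopf's theorem provides periodic orbits at parameters arbitrarily near the curve $F^2=G(k)$, $\Omega>\Omega_{TB}$. Along this curve, $F^2/\Omega^2\to1-k^{-4}$ as $\Omega\downarrow\Omega_{TB}$. ∎

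### 3.9 Phase portraits and long-time behavior

We now prove Theorem 2.

**Fixed points.** In (6),

$$Z^2(n^2-v^2)=\frac{Z^3(K-1-Z)(Z^2+Z-K)}{(Z+1)^2}.$$

For $K\le2$ this is negative, so there is a single fixed point, a sink. For $K>2$ it is positive on one interval, strictly log-concave there, and increasing at $Z=k$.

There are thus at most three fixed points. Three occur in a connected open wedge of the $(\Omega,F)$ plane, where $F^2$ lies between the two local extrema of $G$. The middle one is a saddle. The highest has $Z>k$ and is a sink. Hyperbolicity fails only on the boundary of the wedge and on the Hopf curve.

**Homoclinic orbits.** Let $\mathcal H$ be the subset of the wedge where the saddle has a homoclinic loop. The line argument of Section 3.3 applies to a loop, since a line with two contacts elsewhere cannot also contain the saddle unless it is invariant. So a loop encloses only the focus. By index, the other two separatrices lie outside it, and the other unstable branch ends at the highest sink.

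Near each of its points, $\mathcal H$ is therefore the zero set of the real-analytic separatrix splitting function. Off $\mathcal H$, both unstable branches end at attractors, which is an open condition. Hence $\mathcal H$ either has measure zero or fills the connected wedge.

It does not fill the wedge. Near the cusp all three fixed points have $Z>k$, so a loop would attract from the inside while enclosing a sink. There would then be a periodic orbit around that sink, contrary to Theorem 1.

**The five portraits.** Assume hyperbolic fixed points and no loop. By the Poincaré-Bendixson theorem, every limit set is a fixed point or the unique cycle. A single fixed point gives A or E. With three, the lowest is a sink (B), a source surrounded by the cycle (C), or a source with no cycle (D).

If both unstable branches end at the same attractor, they cut off one stable branch from the boundary of the disk. That branch must come from a source not surrounded by a cycle. This is impossible in B and C. In D the sink is the only attractor, so both branches end there.

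**The infinite population.** The limit set of a bounded solution of an asymptotically autonomous equation is compact, connected, invariant and chain recurrent for the limiting flow [Mischaikow et al. 1995]. This applies to $\zeta$ in (3).

In A–E there is no closed chain of connections among the fixed points and the cycle. These sets therefore form a Morse decomposition and contain all chain recurrent points [Conley 1978]. By connectedness, $\zeta$ approaches just one of them. By (3), so does $z$. ∎

## 4. Discussion

### 4.1 Stability diagram

The five portraits that Childs and Strogatz found at $K=5$ are the only generic ones at any coupling. There are no folds of cycles, no repelling cycles and no subcritical Hopf bifurcations. Bistability occurs only in B and C, so two different periodic rhythms never compete.

### 4.2 Comparison to the Adler equation

A single phase oscillator, $\dot\phi=-\Omega-F\sin\phi$, locks when $F\ge|\Omega|$. Childs and Strogatz explained why a strongly coupled population behaves similarly, noting that $F_{TB}/\Omega_{TB}\sim1-8K^{-4}$. Theorem 1 turns this local ratio into a global bound. For $K>2$, any drive with $F\ge|\Omega|\sqrt{1-16/K^4}$ eliminates the limit cycle, and no smaller constant works for all detunings.

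### 4.3 Caveats

We have shown that the homoclinic parameters form a set of measure zero. We have not shown that they form a single arc ending at a unique saddle-node-loop point. That feature of the diagram still rests on the earlier numerical work.

Theorem 2 concerns the order parameter of the infinite population. It does not assert strong convergence of the density, or identify which initial densities approach an unstable fixed point. Finally, the proof uses the Lorentzian distribution and purely sinusoidal interactions throughout, and it makes no claim about other choices.
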